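\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\vol}{\mathrm{vol}_{\kappa}(W)}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{Kodaira-Iitaka dimension and multiplicity\\ on arbitrary complex manifolds}
\author{Claude}
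\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A graded linear series on a connected complex manifold, which need be neither compact nor K\"ahler, is shown to have finite multiplicity if and only if its plurisubharmonic envelope exists. The envelope then computes the Kodaira-Iitaka dimension and the multiplicity, through an identity of currents. This extends formulas proved by Finski for projective manifolds.

We also compute all directional derivatives of the associated energy and find all weak limits of the partial Bergman measures. This gives a necessary and sufficient condition for their convergence, satisfied by generic metrics. On compact manifolds, we prove convergence for all real-analytic metrics and smooth volume forms.

\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, not necessarily compact or K\"ahler. Let $L$ be a holomorphic line bundle on $X$ with a continuous Hermitian metric $h$. We study a \emph{graded linear series}, that is, a graded subalgebra
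\[
W=\oplus_{k\ge0}W_k\subset\oplus_{k\ge0}H^0(X,L^{\otimes k}),\qquad W_0=\C .
\]
We assume that $W_k\ne0$ for large $k$, which for $W\neq\C$ is achieved by passing to a power of $L$.

The quotients of elements of $W$ of equal degree form a field $F$ of meromorphic functions. The \emph{Kodaira-Iitaka dimension} $\kappa$ is the largest number of elements of $F$ with generically independent differentials. The \emph{multiplicity} is
\begin{equation}\label{eq_vol}
\vol:=\lim_{k\to\infty}\frac{\kappa!\,N_k}{k^\kappa},\qquad N_k:=\dim W_k .
\end{equation}
For projective $X$ these are the usual invariants, and the limit is positive and finite by Lazarsfeld-Musta\c{t}\u{a} \cite{LM} and Kaveh-Khovanskii \cite{KK}.

For projective $X$, Finski \cite{Fin} expressed both invariants through a plurisubharmonic (psh) envelope, extending work of Boucksom \cite{Bou} and Hisamoto \cite{His}. He also refined his formula to statements on volumes of unit balls and on Bergman kernels. Our first aim is to remove the hypothesis on $X$. Our second aim is to sharpen both refinements, in a way that goes beyond \cite{Fin} already for projective $X$.

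For a compact set $K\subset X$, put $\|s\|_K:=\sup_K|s|$ and
\begin{equation}\label{eq_V}
V:=\sup\Big\{\tfrac1k\log|s| \;:\; k\ge1,\ s\in W_k,\ \|s\|_K\le1\Big\}.
\end{equation}
We call $K$ \emph{admissible} if $V$ is locally bounded above on $X$. This condition does not depend on $h$. It says precisely that the envelope $he^{-2V^*}$ exists as a singular metric, where $V^*$ is the upper semicontinuous regularization. The curvature $T:=c_1(L,h)+\ddc V^*$ is then a closed positive current.

\begin{thm}\label{thm_crit}
The limit \eqref{eq_vol} exists in $]0,+\infty]$, and the following are equivalent:

a) $\vol<+\infty$;

b) some compact subset of $X$ is admissible;

c) every non-pluripolar compact subset of $X$ is admissible.
\end{thm}

\begin{rem}
a) If $X$ is compact, the conditions hold, since $V\le0$ for $K=X$.

b) For polynomials restricted to a submanifold of $\C^N$, this is Sadullaev's algebraicity criterion \cite{Sad}; see Zeriahi \cite{Zer} for related criteria for Lelong classes. Here $W$ need not be finitely generated, and $\kappa$ may be smaller than $n$.
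\end{rem}

Fix $p\geq1$ and non-zero sections $t_0\in W_p$, $t_1\in W_{p+1}$. Then $t:=t_1/t_0$ is a meromorphic section of $L$. Assume that $\vol<+\infty$. In Section \ref{sect_crit} we construct a smooth affine variety $Y$ of dimension $\kappa$, a domain $\Omega\subset Y$ and a surjective submersion
\[
\pi:X^\circ\to\Omega,\qquad F=\pi^*\C(Y).
\]
Here $X\setminus X^\circ$ is a proper analytic subset containing the zeros and poles of $t$. We write $X_y\subset X^\circ$ for the fiber over $y$. The current $T$ has locally bounded potentials on $X^\circ$. Its powers are taken there and extended by zero, in agreement with the non-pluripolar product of \cite{BEGZ}.

\begin{thm}\label{thm_main}
Assume that $\vol<+\infty$. A compact set $K$ is admissible if and only if $\pi(K\cap X^\circ)$ is non-pluripolar. In this case there is a positive measure $\nu$, carried by $\pi(K\cap X^\circ)$ and vanishing on pluripolar sets, such that
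\begin{equation}\label{eq_main}
T^{\kappa+1}=0,\qquad T^\kappa=\int_\Omega[X_y]\,d\nu(y),\qquad \nu(\Omega)=\vol .
\end{equation}
Let $\omega$ be any Hermitian form, and let $\chi\ge0$ be a continuous function with compact support which is positive on $K$. Put $w(y):=\int_{X_y}\chi\,\omega^{n-\kappa}$. Then
\begin{equation}\label{eq_main2}
\kappa=\max\big\{i:T^i\wedge\omega^{n-i}\ne0\big\},\qquad
\vol=\int_{X}\frac{\chi}{w\circ\pi}\;T^\kappa\wedge\omega^{n-\kappa}.
\end{equation}
\end{thm}

\begin{rem}
a) If $X$ is compact, $\chi=1$ and $\ddc\omega^{n-\kappa}=0$, then $w$ is constant $\nu$-almost everywhere, see Lemma \ref{lem_compact}. So for $X$ projective, $\omega$ K\"ahler and $K=X$, the identities \eqref{eq_main2} are \cite[Theorems 1.1 and 1.3]{Fin}.

b) By Theorem \ref{thm_crit}, the hypothesis on $W$ is necessary for $T$ to exist. The set $K$ may be pluripolar.

c) One cannot reduce Theorem \ref{thm_main} to the projective case by changing the model of $X$, see Example 2 below.
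\end{rem}

When $\kappa=0$, every non-zero $W_k$ equals $\C t^k$, we have $V=\log(|t|/\|t\|_K)$, and $\Omega$ is a point. Both theorems are then evident. \emph{From now on we assume $\kappa\ge1$.}

For the metric refinement, fix an admissible $K$. For $f\in C(K)$, let $\mathbb B_k(f)\subset W_k$ be the unit ball of the norm $\|s\|_{K,f}:=\sup_K|s|e^{-kf}$. Define $V_f$ by \eqref{eq_V} with this norm in place of $\|\cdot\|_K$, and put $T_f:=c_1(L,h)+\ddc V_f^*$. We introduce the \emph{peak sets}
\[
K_y:=\Big\{x\in K\cap X_y\;:\;|t(x)|=\sup_{K\cap X_y}|t|\Big\}.
\]
For $\nu$-almost every $y$, the set $K_y$ is compact and non-empty. The choice of $t$ is immaterial, as another choice multiplies $|t|$ by a function of $y$.

\begin{thm}\label{thm_energy}
For every $f\in C(K)$, the limit
\[
\EE(f):=\lim_{k\to\infty}\frac{\kappa!}{2k^{\kappa+1}}\log\frac{\Leb\mathbb B_k(f)}{\Leb\mathbb B_k(0)}
\]
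exists. The functional $\EE$ is concave and Lipschitz, and
\begin{equation}\label{eq_der}
\lim_{\eps\to0+}\frac{\EE(\eps f)}{\eps}=\int_\Omega\min_{K_y}f\;d\nu(y).
\end{equation}
If $X$ is compact, then for any Hermitian form $\omega$ and for $\chi=1$,
\begin{equation}\label{eq_energy}
\EE(f)=\frac1{\kappa+1}\sum_{i=0}^\kappa\int_X\frac{V_f^*-V^*}{w\circ\pi}\;T_f^i\wedge T^{\kappa-i}\wedge\omega^{n-\kappa}.
\end{equation}
\end{thm}

\begin{rem}
For the complete series of a big line bundle, this is due to Berman-Boucksom \cite{BB}. For $X$ projective, $\omega$ K\"ahler and $K$ non-pluripolar, \eqref{eq_energy} is \cite[Theorem 1.7]{Fin}, up to normalization. In \cite[\S5]{Fin} it is shown that $\EE$ can fail to be differentiable, and the derivative is computed when $f$ is pulled back from the base. Formula \eqref{eq_der} covers every direction.
\end{rem}

For the pointwise refinement, let $\mu$ be a finite positive measure on $K$ whose $L^2$-seminorm is a norm on $W_k$. With an orthonormal basis $(s_i)$ of $W_k$, set
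\[
B_k[\mu]:=\sum_i|s_i|^2,\qquad \beta_k[\mu]:=\frac{\kappa!}{k^\kappa}B_k[\mu]\,\mu .
\]
The measure $\mu$ is \emph{Bernstein-Markov} if $\sup_KB_k[\mu]\le e^{o(k)}$. Define
\[
\MM:=\Big\{\int\sigma_y\,d\nu(y)\;:\;\sigma_y\text{ is a probability measure on }K_y,\text{ measurable in }y\Big\}.
\]

\begin{thm}\label{thm_cluster}
a) For every Bernstein-Markov measure $\mu$, all weak cluster points of $\beta_k[\mu]$ belong to $\MM$.

b) There is a Bernstein-Markov measure $\mu$ with support $K$ such that every element of $\MM$ is a weak cluster point of $\beta_k[\mu]$.
\end{thm}

\begin{cor}\label{cor_conv}
The following are equivalent:

a) $\beta_k[\mu]$ converges weakly for every Bernstein-Markov measure $\mu$ with support $K$;

b) $\EE$ is G\^ateaux differentiable at $0$;

c) $K_y$ is a single point for $\nu$-almost every $y$.

\noindent These conditions hold for the metric $he^{-2f}$ when $f$ lies in a dense $G_\delta$ subset of $C(K)$. If $f_1,\dots,f_l\in C(K)$ separate points, they hold for $f=\sum\xi_if_i$ for Lebesgue almost every $\xi\in\R^l$.
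\end{cor}

Our last result needs no condition on the peak sets.

\begin{thm}\label{thm_an}
Let $X$ be compact, $K=X$, $h$ real-analytic, and $\mu$ a smooth positive volume form. Then $\beta_k[\mu]$ converges weakly, for every graded linear series $W$.
\end{thm}

\begin{rem}
a) For the complete series of a big line bundle, convergence was proved by Berman-Boucksom-Witt Nystr\"om \cite{BBWN}. Finski gave an example of divergence, and proved that the push-forwards to the base converge \cite[Theorem 1.9]{Fin}. The latter follows from Theorem \ref{thm_cluster}a), since every element of $\MM$ is mapped by $\pi$ to $\nu$.

b) For invariant sections, Ma-Zhang \cite{MZ} obtained much finer asymptotics when $h$ is positive and $0$ is a regular value of the moment map. Theorem \ref{thm_an} uses no positivity, symmetry or regularity of this kind. It fails for $C^\infty$ metrics, see Example 3.
\end{rem}

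The passage to the limit in \cite{Fin} relies on the monotonicity of Monge-Amp\`ere masses on a compact K\"ahler manifold. We replace it by a local fact: the equilibrium measures of the subalgebras generated by the spaces $W_m$ \emph{increase} with $m$, and so converge in total variation.

Section \ref{sect_ex} contains three examples. Theorems \ref{thm_crit} and \ref{thm_main} are proved in Section \ref{sect_form}, and Theorem \ref{thm_energy} in Section \ref{sect_balls}. Bergman measures are treated in Section \ref{sect_berg}.

\medskip
\noindent\textbf{Notation.} We put $\ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Pluripolar means locally pluripolar, and \emph{q.e.} means outside a pluripolar set. We write $\|f\|$ for the sup-norm of a function, $\|\sigma\|$ for the total variation of a measure, and $\Leb$ for any Lebesgue measure on a vector space. For each integer $r\ge p^2$, we fix a monomial $t^{(r)}\in W_r$ in $t_0$ and $t_1$. For $s\in W_k$, we put $g_s:=s/t^k=st_0^k/t_1^k\in F$.

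\section{Linear series: three examples}\label{sect_ex}

The examples of this section illustrate the scope of our results and the role of their hypotheses.

\medskip\noindent\textbf{Example 1: infinite multiplicity.}
Let $X=\C$, let $L$ be trivial, and let $W_k$ consist of the polynomials of degree at most $k$ in $z$ and $e^z$. Then $\kappa=1$ and $N_k=\binom{k+2}{2}$. No compact set is admissible, although $W$ is finitely generated.

\medskip\noindent\textbf{Example 2: a series with no compact model.}
Let $X$ be the unit disc and $L$ be trivial. Choose distinct points $a_j\in\C\setminus X$, and put
\[
W_k:=\Big\{g\in\C(z)\;:\;\operatorname{div}g+\sum_{j\ge1}\lfloor2^{-j}k\rfloor[a_j]\ge0\text{ on }\PP^1\Big\}\cup\{0\}.
\]
Algebras of this kind were studied by Maclean \cite{Mac1,Mac2}. We have $\kappa=1$ and $\vol=1$, so our theorems apply. The elements of $W$ have infinitely many poles altogether. By Lemma \ref{lem_compact}, the graded algebra $W$ is therefore not isomorphic to a linear series on any compact manifold.

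\medskip\noindent\textbf{Example 3: divergence for smooth data.}
Let $X=K=\PP^1\times\PP^1$, let $L$ be the pull-back of $\mathscr O(1)$ from the first factor, and let $W$ be complete. Take $h=h_{FS}e^{-\Phi}$, with $\Phi$ a function on the second factor, and $\mu=\omega_{FS}\otimes\omega_{FS}$. Then
\[
\beta_k[\mu]=\frac{k+1}{k}\,\omega_{FS}\otimes\frac{e^{-k\Phi}\omega_{FS}}{\int e^{-k\Phi}\omega_{FS}} .
\]
Put $a(r):=2+\sin\log\log(1/r)$. Choose a smooth $\Phi\ge0$ vanishing only at $0$ and $\infty$, equal to $\exp(-1/|z|^2)$ near $z=0$ and to $\exp(-a(|\zeta|)/|\zeta|^2)$ near $\zeta:=1/z=0$. Since $a$ varies slowly, the integrals of $e^{-k\Phi}\omega_{FS}$ near these points are asymptotic to $c/\log k$ and $c\,a((\log k)^{-1/2})/\log k$, with the same $c>0$. Their ratio oscillates, so $\beta_k[\mu]$ diverges.

\section{The envelope, the dimension and the multiplicity}\label{sect_form}

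This section proves Theorems \ref{thm_crit} and \ref{thm_main}. Section \ref{sect_prel} gathers the pluripotential theory we need. Section \ref{sect_crit} constructs $\pi$ and proves the finiteness criterion. Section \ref{sect_incr} computes the powers of $T$.

\subsection{Background on envelopes and energy}\label{sect_prel}

We use the following local facts, see \cite{BT} and \cite[Chapters 1, 3 and 4]{GZ}.

\smallskip
(L1) A sequence of psh functions on a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$.

(L2) A family of psh functions bounded in $L^1_{loc}$ is locally uniformly bounded above. Its suprema over a non-pluripolar compact set $S$ are bounded below. (If $\sup_Sv_j\le-2^j$, the psh function $\sum2^{-j}v_j\in L^1_{loc}$ would equal $-\infty$ on $S$.)

(L3) For locally bounded psh functions, the products $v_0\,\ddc v_1\wedge\dots\wedge\ddc v_i$ do not charge pluripolar sets. They are continuous under uniform, decreasing and almost everywhere increasing convergence. The supremum of a family of psh functions which is locally bounded above equals its regularization q.e.

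(L4) (Demailly's inequality.) If $v\le v'$ are locally bounded psh functions of $\kappa$ variables, then $1_{\{v=v'\}}(\ddc v)^\kappa\le(\ddc v')^\kappa$.

\smallskip
The next lemma is a variant of \cite[Lemma 4.6]{Fin}.

\begin{lem}\label{lem_sub}
Let $\mathbb B,\mathbb B'$ be the unit balls of two norms on $\C^N$ whose ratio lies in $[e^{-\Delta},e^\Delta]$. Let $H$ be a subspace of codimension $c$. Then, with an absolute constant $C$,
\[
\Big|\log\frac{\Leb\mathbb B}{\Leb\mathbb B'}-\log\frac{\Leb(\mathbb B\cap H)}{\Leb(\mathbb B'\cap H)}\Big|\le2c\Delta+CN\log(2N).
\]
\end{lem}

\begin{proof}
By John's theorem, we may replace both norms by Hermitian ones at the cost of the last term. For Hermitian norms, the difference is the logarithmic volume ratio of the two quotient norms on $\C^N/H$. This space has real dimension $2c$.
\end{proof}

Let $Z\subset\PP^N$ be an irreducible variety of dimension $\kappa$, with homogeneous coordinate ring $R=\oplus R_a$. Let $\widehat Z\to Z$ be a projective resolution. Denote by $A$ the pull-back of $\mathscr O(1)$ with its Fubini-Study metric, and by $\theta\ge0$ its curvature. For a bounded $\theta$-psh function $\phi$, put
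\[
\MA(\phi):=(\theta+\ddc\phi)^\kappa,\qquad E(\phi):=\frac1{\kappa+1}\sum_{i=0}^\kappa\int\phi\,(\theta+\ddc\phi)^i\wedge\theta^{\kappa-i}.
\]
The mass of $\MA(\phi)$ is $\deg Z$. The energy $E$ is non-decreasing, concave and continuous along bounded monotone sequences, and its differential is $\MA$, see \cite{BB}. Thus
\begin{equation}\label{eq_conc}
\int(\phi'-\phi)\MA(\phi')\le E(\phi')-E(\phi)\le\int(\phi'-\phi)\MA(\phi).
\end{equation}
For a lower semicontinuous $q:\widehat Z\to\,]-\infty,+\infty]$ and $s\in H^0(\widehat Z,A^{\otimes a})$, let $\|s\|_q:=\sup|s|e^{-aq}$. Define
\[
P(q):=\big(\sup\{\phi\ \theta\text{-psh}:\phi\le q\}\big)^*,\qquad
U_q:=\sup\{\tfrac1a\log|s|:a\geq1,\ s\in R_a,\ \|s\|_q\le1\}.
\]
The following statement is essentially contained in \cite[\S4]{Fin}. We derive it from the published continuous case; the argument for c) is the one used there.

\begin{prop}\label{prop_proj}
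We have $U_q^*=P(q)$. If $\{q<\infty\}$ is pluripolar, then $P(q)\equiv+\infty$. Otherwise:

a) $P(q)$ is bounded, and it is the largest $\theta$-psh function which is at most $q$ q.e.;

b) $\MA(P(q))$ is carried by $\{P(q)=q\}$;

c) $\displaystyle\lim_{a\to\infty}\frac{\kappa!}{2a^{\kappa+1}}\log\frac{\Leb\{s\in R_a:\|s\|_q\le1\}}{\Leb\{s\in R_a:\|s\|_0\le1\}}=E(P(q))$.
\end{prop}

\begin{proof}
Suppose first that $q$ is continuous and that $R$ is replaced by $\widehat R:=\oplus H^0(\widehat Z,A^{\otimes a})$. As $A$ is big, the equality $U_q^*=P(q)$ follows from \cite[Theorem 1.4]{Ber} and uniform approximation of $q$. Parts b) and c) are \cite[Proposition 1.10 and Theorem A]{BB}.

The ring $\widehat R$ is a finite $R$-module with the same fraction field as $R$. So $b\widehat R\subset R$ for some non-zero homogeneous $b\in R$. The sections $bs^j$, $j\to\infty$, show that $R$ and $\widehat R$ define the same $U_q$ outside $\{b=0\}$, hence the same $U_q^*$. Also $\dim R_a\sim\dim\widehat R_a$, so c) passes to $R$ by Lemma \ref{lem_sub}.

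For general $q$, take continuous $q_j\uparrow q$. If $\phi\le q$ is $\theta$-psh and $\eps>0$, Dini's lemma gives $\phi-\eps\le q_j$ for large $j$. Hence $P(q)=(\sup_jP(q_j))^*\le U_q^*$. The reverse inequality is clear.

Since $A$ is big, every pluripolar set lies in $\{\rho=-\infty\}$ for some $\theta$-psh $\rho$, see \cite{GZ05}. If $\{q<\infty\}$ is such a set, then $\rho+C\le q$ for all $C$, and $P(q)\equiv+\infty$. Otherwise some $\{q\le C\}$ is non-pluripolar, and $P(q)$ is $\theta$-psh by \cite{GZ05}. It is at least $\min q$, and at most $q$ q.e. by (L3). If $\phi\le q$ q.e., choose $\rho\le\min q$ with poles on the exceptional set. Then $(1-\eps)\phi+\eps\rho\le q$ everywhere, and letting $\eps\to0$ proves a).

For $i\ge j$, the measure $\MA(P(q_i))$ vanishes on the open set $\{P(q)<q_j\}$. By (L3), so does $\MA(P(q))$. These sets exhaust $\{P(q)<q\}$, which gives b).

Finally, take continuous $q_j'\downarrow P(q)$. The unit ball of $\|\cdot\|_q$ contains that of $\|\cdot\|_{q_j}$ and is contained in that of $\|\cdot\|_{q_j'}$. Both $E(P(q_j))$ and $E(P(q_j'))$ tend to $E(P(q))$, and c) follows.
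\end{proof}

\subsection{Algebraization and the finiteness criterion}\label{sect_crit}

We now prove Theorem \ref{thm_crit}. Choose $z_1,\dots,z_\kappa\in F$ and a point $x_0$ with $t_0t_1(x_0)\ne0$, such that the $z_i$ are part of a coordinate system centered at $x_0$. By the maximality of $\kappa$, each $g_s$ is a power series in $z_1,\dots,z_\kappa$ alone near $x_0$. The first two lemmas use Siegel's classical counting argument.

\begin{lem}\label{lem_ord}
If an admissible $K$ exists, then $\operatorname{ord}_{x_0}s\le Ck$ for all non-zero $s\in W_k$. In particular $N_k=O(k^\kappa)$.
\end{lem}

\begin{proof}
A non-zero $s$ cannot vanish on $K$, as its multiples would make $V$ infinite somewhere. Suppose that $s_j\in W_{k_j}$, $\|s_j\|_K=1$ and $\operatorname{ord}_{x_0}s_j/k_j\to\infty$. The functions $v_j:=\frac1{k_j}\log|s_j|\le V$ are locally uniformly bounded above. They become psh after adding a local potential of $h$. By the Schwarz lemma, $v_j\to-\infty$ uniformly near $x_0$. By (L1) and connectedness, $v_j\to-\infty$ locally uniformly on $X$. This contradicts $\sup_Kv_j=0$.

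So $s\in W_k$ is determined by the Taylor polynomial of $g_s$ of degree $\lfloor Ck\rfloor$ in $\kappa$ variables.
\end{proof}

Put $\Lambda:=\liminf\kappa!N_k/k^\kappa$, and assume until the end of Lemma \ref{lem_fuj} that $\Lambda<\infty$. Multiplication by $t^{(r)}$ gives $N_k\le N_{k+r}$ for $r\ge p^2$. Hence all $N_k$ are finite, and
\begin{equation}\label{eq_lam}
\liminf_{a\to\infty}\frac{\kappa!\,N_{am+r}}{a^\kappa}\le\Lambda m^\kappa\qquad\text{for all }m\ge1,\ r\ge0 .
\end{equation}

\begin{lem}
The field $F$ is a finite extension of $\C(z_1,\dots,z_\kappa)$.
\end{lem}

\begin{proof}
Write $z_i=e_i/e_0$ with $e_i\in W_l$. Let $b_1/b_0,\dots,b_d/b_0$, with $b_j\in W_r$, be linearly independent over $\C(z_1,\dots,z_\kappa)$. The sections $b_je^\alpha$, for $j\geq1$ and $|\alpha|=a$, are linearly independent in $W_{al+r}$. So $d\binom{a+\kappa}{\kappa}\le N_{al+r}$, and \eqref{eq_lam} gives $d\le\Lambda l^\kappa$.
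\end{proof}

Fix $m_0$ such that the quotients of elements of $W_{m_0}$ generate $F$. In what follows, $m$ denotes a multiple of $m_0$. Let $R^m=\oplus_aR^m_a$, with $R^m_a\subset W_{am}$, be the algebra generated by $W_m$. It is the homogeneous coordinate ring of a variety $Y_m\subset\PP(W_m^*)$ with function field $F$. Let $\varphi_m$ be the Kodaira map to $Y_m$, defined outside the base locus of $W_m$.

Write $t^{m_0}=b_1/b_2$ with $b_1,b_2\in R^{m_0}$ homogeneous. Choose a non-zero homogeneous $b_3\in R^{m_0}$ vanishing on the singular locus of $Y_{m_0}$. Put $s_0:=b_1b_2b_3$ and
\[
Y:=Y_{m_0}\setminus\{s_0=0\},\qquad X':=X\setminus\{s_0=0\},\qquad \pi:=\varphi_{m_0}:X'\to Y .
\]
Then $Y$ is smooth and affine, and $t$ has no zeros or poles on $X'$. Let $\Sigma\subset X'$ be the set where $d\pi$ has rank less than $\kappa$. We put
\[
X^\circ:=X'\setminus\Sigma,\qquad\Omega:=\pi(X^\circ).
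\]
The set $X\setminus X^\circ$ is analytic, because the minors of $d\pi$ become holomorphic after multiplication by a power of $s_0$. The set $\pi(\Sigma)$ lies in countably many locally closed submanifolds of dimension less than $\kappa$, so it is pluripolar.

We regard $g_s$ as a rational function on $Y$. Since $\pi$ is a submersion on $X^\circ$, this function is holomorphic on $\Omega$, and
\begin{equation}\label{eq_gs}
s=(g_s\circ\pi)\,t^k\quad\text{on }X^\circ,\qquad s\in W_k .
\end{equation}
We also fix a smooth projective compactification $M\subset\PP^N$ of $Y$.

\begin{lem}\label{lem_adm}
If $\pi(K\cap X^\circ)$ is non-pluripolar, then $K$ is admissible.
\end{lem}

\begin{proof}
For non-zero $s\in W_k$, let $\deg g_s$ be the common degree of the zero and polar divisors of $g_s$ on $M$. We first show that $\deg g_s\le Ck$; compare \cite{Mac2}. Write the embedding of $M$ as $[e_0:\dots:e_N]$ with $e_i\in W_l$. The sections $e^\alpha st_0^k$ and $e^\alpha t_1^k$, for $|\alpha|=k$, lie in $W_{k(l+p+1)}$. They generate the homogeneous coordinate ring of the graph of $g_s$ in $\PP^N\times\PP^1$, embedded by $\mathscr O(k,1)$. Comparing its degree with \eqref{eq_lam}, we get
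\[
k^\kappa\deg M+\kappa k^{\kappa-1}\deg g_s\le\Lambda k^\kappa(l+p+1)^\kappa ,
\]
which is the required bound.

Put $v_s:=\frac1k\log|g_s|$, and let $\bar v_s$ be its mean over $M$. By the Poincar\'e-Lelong formula, the Laplacian of $v_s$ is a measure whose total variation is bounded independently of $s$ and $k$. By Green's formula, the functions $v_s-\bar v_s$ are bounded in $L^1(M)$. They are psh on $\Omega$, so (L2) applies to them.

Choose a compact $K_1\subset K\cap X^\circ$ with $\pi(K_1)$ non-pluripolar. If $\|s\|_K\le1$, then $v_s\le C$ on $\pi(K_1)$ by \eqref{eq_gs}. The lower bound in (L2) gives $\bar v_s\le C'$. The upper bound in (L2) then shows that these $v_s$ are locally uniformly bounded above on $\Omega$. Thus $V$ is locally bounded above on $X^\circ$.

Each point of $X\setminus X^\circ$ is the center of a polydisc $\mathbb D^{n-1}\times\mathbb D$ with $\overline{\mathbb D}{}^{n-1}\times\partial\mathbb D\subset X^\circ$. The maximum principle bounds $V$ above on this polydisc.
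\end{proof}

\begin{lem}\label{lem_fuj}
The limit \eqref{eq_vol} exists in $]0,+\infty[$. The numbers $d_m:=m^{-\kappa}\deg Y_m$ satisfy $d_m\le\vol$ and $d_m\to\vol$.
\end{lem}

\begin{proof}
A closed ball in $X^\circ$ is admissible by Lemma \ref{lem_adm}, so Lemma \ref{lem_ord} applies. Let $\Gamma_k\subset\N^\kappa$ be the set of lowest exponents of the series $g_s$, $s\in W_k\setminus0$, for the graded lexicographic order. Then $\#\Gamma_k=N_k$ and $\Gamma_k\subset\{|\alpha|\le Ck\}$. The semigroup $\bigcup_k\Gamma_k\times\{k\}$ generates $\mathbb Z^{\kappa+1}$. Indeed, each $z_i$ is a quotient of two sections of equal degree, and $t_0,t_1$ have consecutive degrees.

For such a semigroup, \cite[Propositions 2.1 and 3.1]{LM} state that $\#\Gamma_k/k^\kappa$ has a limit $c\in\,]0,\infty[$, and that
\[
\lim_{m\to\infty}\lim_{a\to\infty}\frac{\#(a*\Gamma_m)}{(am)^\kappa}=c,
\]
where $a*\Gamma_m$ is the $a$-fold sum of $\Gamma_m$. It remains to note that $\#(a*\Gamma_m)\le\dim R^m_a\le N_{am}$.
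\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
The limit exists trivially if $\Lambda=\infty$, and by Lemma \ref{lem_fuj} otherwise. Clearly c) implies b), and b) implies a) by Lemma \ref{lem_ord}. The preimage of a pluripolar set under a submersion is pluripolar, so a) implies c) by Lemma \ref{lem_adm}.
\end{proof}

\subsection{An increasing family of equilibrium measures}\label{sect_incr}

Here we prove Theorem \ref{thm_main}. For the rest of the paper, $K$ is admissible. Put
\[
G:=\pi(K\cap X^\circ)\setminus\pi(\Sigma).
\]
For $y\in G$, the fiber $X_y$ is closed in $X'$, and on it $|s_0|$ is a positive constant times a power of $|t|$. So $K\cap X_y\cap\{|t|\ge c\}$ is compact for each $c>0$. In particular $K_y$ is compact and non-empty.

For $f\in C(K)$, we define the following functions on $\Omega$:
\[
Q_f(y):=\inf_{K\cap X_y}(f-\log|t|),\qquad
u_f:=\sup\{\tfrac1k\log|g_s|:k\geq1,\ s\in W_k,\ \|s\|_{K,f}\le1\}.
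\]
We define $u_{m,f}$ in the same way, using only $s\in R^m$. The index $f$ is omitted when $f=0$. By \eqref{eq_gs},
\begin{equation}\label{eq_u}
u_{m,f}\le u_f\le Q_f,\qquad V_f=u_f\circ\pi+\log|t|\quad\text{on }X^\circ .
\end{equation}
The functions $u_f$ and $u_{m,f}$ are locally bounded: above by admissibility, and below because a power of $s_0$ lies in $R^m$. If $m$ divides $m'$, then $u_{m,f}\le u_{m',f}$, as one sees by taking powers of sections. For the same reason, $u_{m,f}\uparrow u_f$ along $m=j!\,m_0$. All limits in $m$ are taken along this sequence. We set
\[
\nu_m:=(\ddc u_m^*)^\kappa,\qquad\nu:=(\ddc u^*)^\kappa\qquad\text{on }\Omega .
\]

Following \cite[\S4.1]{Fin}, we transfer the sup-norms to $Y_m$. Fix a basis $(e_i)$ of $W_m$ and the corresponding Fubini-Study metric. For $y\in Y_m$, let
\[
q_{m,f}(y):=\inf\Big\{mf(x)-\tfrac12\log\sum_i|e_i(x)|^2\;:\;x\in K\cap\varphi_m^{-1}(y)\Big\}.
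\]
The function being minimized has compact sublevel sets in $K$, disjoint from the base locus. Hence $q_{m,f}$ is lower semicontinuous. We pull it back to a resolution $\widehat Y_m$ which is an isomorphism over the smooth locus. By construction,
\begin{equation}\label{eq_norm}
\|s\|_{K,f}=\|s\|_{q_{m,f}}\qquad\text{for }s\in R^m_a .
\end{equation}

The inclusion of coordinate rings gives a birational morphism $Y_m\setminus\{s_0=0\}\to Y$, whose composition with $\varphi_m$ is $\pi$. It is an isomorphism over a Zariski open set $Y^{(m)}\subset Y$, which we also view inside $\widehat Y_m$. For $y\in Y^{(m)}$, the sets $\varphi_m^{-1}(y)$ and $\pi^{-1}(y)\subset X'$ coincide. Therefore $\{q_{m,f}<\infty\}$ and $G\cap Y^{(m)}$ differ by a pluripolar set. The function $\psi_m:=\frac12\log\sum|g_{e_i}|^2$ is a potential of $\theta$ on $\Omega\cap Y^{(m)}$. From \eqref{eq_gs}, \eqref{eq_norm} and Proposition \ref{prop_proj}, we obtain
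\begin{equation}\label{eq_dict}
mQ_f=q_{m,f}+\psi_m\ \text{ on }G\cap Y^{(m)},\qquad
mu^*_{m,f}=P(q_{m,f})+\psi_m\ \text{ on }\Omega\cap Y^{(m)}.
\end{equation}

\begin{prop}\label{prop_incr}
The set $G$ is non-pluripolar and carries $\nu$. Moreover,
\[
\nu_m\le\nu,\qquad\nu_m(\Omega)=d_m,\qquad\|\nu-\nu_m\|=\vol-d_m .
\]
\end{prop}

\begin{proof}
By \eqref{eq_dict}, $P(q_m)$ is not identically $+\infty$. So $G$ is non-pluripolar, by Proposition \ref{prop_proj}. By part b) of that proposition, the whole mass $\deg Y_m$ of $\MA(P(q_m))$ lies in $G\cap Y^{(m)}\cap\{P(q_m)=q_m\}$, which is a subset of $\Omega$. In view of \eqref{eq_dict}, $\nu_m$ has mass $d_m$ and is carried by $G\cap\{u_m^*=Q\}$.

Let $m$ divide $m'$. By \eqref{eq_u} and (L3), we have $u_m^*\le u_{m'}^*\le Q$ q.e. Hence $\nu_m$ is carried by $\{u_m^*=u_{m'}^*\}$, and (L4) gives $\nu_m\le\nu_{m'}$.

By Lemma \ref{lem_fuj}, the increasing sequence $\nu_m$ converges in total variation to a measure of mass $\vol$ carried by $G$. Since $u_m^*\uparrow u^*$ almost everywhere, (L3) identifies this measure with $\nu$.
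\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_adm} and Proposition \ref{prop_incr} characterize the admissible sets and give the stated properties of $\nu$. As $\pi$ is open on $X^\circ$, \eqref{eq_u} yields $T=\ddc(u^*\circ\pi)$ there.

For a smooth psh function $v$ on an open subset of $\Omega$, we have $(\ddc(v\circ\pi))^{\kappa+1}=0$. By Fubini's theorem, we also have $(\ddc(v\circ\pi))^\kappa=\int[X_y]\,(\ddc v)^\kappa(y)$. Approximating $u^*$ locally by a decreasing sequence of such functions, we get \eqref{eq_main} from (L3).

The closure of $X_y$ in $X$ is an analytic set of pure dimension $n-\kappa$, so $w(y)<\infty$. Also $w>0$ on $G$. Thus \eqref{eq_main2} follows from \eqref{eq_main}.
\end{proof}

We close the section with the special features of the compact case.

\begin{lem}\label{lem_compact}
Let $X$ be compact.

a) The set $\Omega\setminus\pi(\Sigma)$ contains a non-empty Zariski open subset $\Omega'$ of $Y$. If $\chi=1$ and $\ddc\omega^{n-\kappa}=0$, then $w$ is constant on $\Omega'$.

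b) There is an effective ample divisor $D$ on $M$ such that $\operatorname{div}g_s+kD\ge0$ for all $k$ and all non-zero $s\in W_k$.
\end{lem}

\begin{proof}
Take a smooth modification $\widehat X\to X$, isomorphic over $X'$, on which $\pi$ extends to a holomorphic surjection $\widehat\pi:\widehat X\to M$. Over a Zariski open set $\Omega'\subset Y$, the map $\widehat\pi$ is a submersion and $X_y$ is a dense Zariski open subset of $\widehat\pi^{-1}(y)$. On $\Omega'$, the function $w$ is the direct image of $\omega^{n-\kappa}$. This direct image is a $\ddc$-closed distribution on $M$, hence a constant. This proves a).

Each prime divisor $H\subset M$ is the image of a prime divisor $\widehat H\subset\widehat X$. Since $g_st^k$ is holomorphic, $\operatorname{ord}_Hg_s\ge-k\max(0,\operatorname{ord}_{\widehat H}t)$. As $t$ vanishes along only finitely many $\widehat H$, we get b).
\end{proof}

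\section{Volumes of unit balls and their first variation}\label{sect_balls}

This section proves Theorem \ref{thm_energy}. We first approximate $\EE$ by the functionals
\[
\EE_m(f):=m^{-\kappa-1}\big(E(P(q_{m,f}))-E(P(q_m))\big),
\]
along the lines of \cite[\S4.2]{Fin}. We then differentiate $\EE_m$.

\begin{prop}\label{prop_approx}
The limit $\EE(f)$ exists, and $|\EE(f)-\EE_m(f)|\le(\vol-d_m)\|f\|$.
\end{prop}

\begin{proof}
Fix $m$, and write $k=am+r$ with $p^2\le r<p^2+m$. For fixed $r$ and $\delta>0$, define $q^\delta$ like $q_{m,f}$, with $K$ replaced by $K\cap\{|t^{(r)}|\ge\delta\}$. By \eqref{eq_norm},
\[
C^{-1}\delta\,\|s\|_{q^\delta}\le\|t^{(r)}s\|_{K,f}\le C\|s\|_{q_{m,f}},\qquad s\in R^m_a,
\]
with $C$ independent of $a$. The section $t^{(r)}$ has no zero on $X_y$ when $g_{t^{(r)}}(y)\ne0$. So $q^\delta\downarrow q_{m,f}$ q.e. as $\delta\downarrow0$. Hence $\{q^\delta<\infty\}$ is non-pluripolar for small $\delta$, and $P(q^\delta)\downarrow P(q_{m,f})$ by Proposition \ref{prop_proj}a).

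Put $H_k:=t^{(r)}R^m_a\subset W_k$. We apply Proposition \ref{prop_proj}c) to both bounds, for $f$ and for $0$, and let $\delta\to0$. This gives
\[
\lim_{k\to\infty}\frac{\kappa!}{2k^{\kappa+1}}\log\frac{\Leb(\mathbb B_k(f)\cap H_k)}{\Leb(\mathbb B_k(0)\cap H_k)}=\EE_m(f).
\]
The codimension of $H_k$ is $(\vol-d_m+o(1))k^\kappa/\kappa!$. By Lemma \ref{lem_sub} with $\Delta=k\|f\|$, all cluster values of the sequence defining $\EE(f)$ lie within $(\vol-d_m)\|f\|$ of $\EE_m(f)$. Since $d_m\to\vol$, the sequence converges.
\end{proof}

The weight $q_{m,\eps f}$ is neither affine in $\eps$ nor continuous on $Y_m$, so the differentiability theorem of \cite{BB} does not apply to it. The usual argument based on \eqref{eq_conc}, see \cite[\S5.2]{Fin}, must be supplemented by a semicontinuity step.

\begin{prop}\label{prop_der}
We have $\lim_{\eps\to0+}\EE_m(\eps f)/\eps=\int\min_{K_y}f\,d\nu_m(y)$.
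\end{prop}

\begin{proof}
Write $q^\eps:=q_{m,\eps f}$, $P^\eps:=P(q^\eps)$ and $\lambda^\eps:=\MA(P^\eps)$. All $\lambda^\eps$ are carried by $G\cap Y^{(m)}$. On this set, put $D_\eps:=(q^\eps-q^0)/\eps$, so that $|D_\eps|\le m\|f\|$.

For $y\in G$ and $0\le\eps\le1$, the number $Q_{\eps f}(y)$ is the minimum of $\eps f-\log|t|$ over a fixed compact subset of $K\cap X_y$. It is concave in $\eps$, and as $\eps\to0$ the minimizers accumulate only in $K_y$. By \eqref{eq_dict},
\[
D_\eps(y)\uparrow D_0(y):=m\min_{K_y}f\qquad\text{as }\eps\downarrow0 .
\]
In particular $\min_{K_y}f$ is measurable in $y$. From \eqref{eq_conc} and Proposition \ref{prop_proj}a), b), we get for $0<\eps\le\eta$
\begin{equation}\label{eq_two}
\int D_\eta\,d\lambda^\eps\le\int D_\eps\,d\lambda^\eps\le\frac{E(P^\eps)-E(P^0)}{\eps}\le\int D_0\,d\lambda^0 .
\end{equation}
As $\eps\to0$, the functions $P^\eps$ tend to $P^0$ uniformly. So $\lambda^\eps\to\lambda^0$ weakly by (L3), and
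\[
\int q^0\,d\lambda^\eps=\int P^\eps\,d\lambda^\eps+O(\eps)\longrightarrow\int P^0\,d\lambda^0=\int q^0\,d\lambda^0 .
\]
Since $q^\eta$ is lower semicontinuous on $\widehat Y_m$, we also have $\liminf\int q^\eta d\lambda^\eps\ge\int q^\eta d\lambda^0$. Hence $\liminf\int D_\eta\,d\lambda^\eps\ge\int D_\eta\,d\lambda^0$. Letting $\eta\to0$, we see that the quotient in \eqref{eq_two} tends to $\int D_0\,d\lambda^0$. Finally, $\lambda^0=m^\kappa\nu_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
Comparison of the norms gives $|\EE(f)-\EE(f')|\le\vol\|f-f'\|$. The map $f\mapsto q_{m,f}$ is concave, while $P$ and $E$ are concave and non-decreasing. So each $\EE_m$ is concave, and so is $\EE$. By Propositions \ref{prop_incr}, \ref{prop_approx} and \ref{prop_der}, the two sides of \eqref{eq_der} differ by at most $2(\vol-d_m)\|f\|$ for every $m$. This proves \eqref{eq_der}.

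Let $X$ be compact, and put $\Theta_{m,i}:=(\ddc u_{m,f}^*)^i\wedge(\ddc u_m^*)^{\kappa-i}$. By Lemma \ref{lem_compact}a), \eqref{eq_dict} and the cocycle formula for $E$ from \cite{BB},
\begin{equation}\label{eq_em}
\EE_m(f)=\frac1{\kappa+1}\sum_{i=0}^\kappa\int_\Omega(u_{m,f}^*-u_m^*)\,\Theta_{m,i}.
\end{equation}
Define $\Theta_i$ similarly from $u_f^*$ and $u^*$. By (L3), both $\Theta_{m,i}$ and the integrands in \eqref{eq_em} converge weakly on $\Omega$ to their analogues without the index $m$.

By Lemma \ref{lem_compact}b), all these potentials define psh metrics on $\mathscr O(D)$ over $M$, locally bounded on a Zariski open set. For such metrics, mixed Monge-Amp\`ere masses are finite and increase with the potentials \cite[Theorem 1.16]{BEGZ}. So $\Theta_{m,i}(\Omega)\le\Theta_i(\Omega)<\infty$, and no mass escapes from the compact subsets of $\Omega$. As $|u_{m,f}^*-u_m^*|\le\|f\|$, we may pass to the limit in \eqref{eq_em}. Integration along the fibers, as in the proof of Theorem \ref{thm_main}, turns the result into \eqref{eq_energy}.
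\end{proof}

\section{Limits of the partial Bergman measures}\label{sect_berg}

We now deduce the pointwise statements from \eqref{eq_der}. Section \ref{sect_super} identifies $\MM$ with the superdifferential of $\EE$. Section \ref{sect_univ} completes the proofs of Theorem \ref{thm_cluster} and Corollary \ref{cor_conv}. Section \ref{sect_an} treats real-analytic metrics.

\subsection{The superdifferential of the energy}\label{sect_super}

\begin{lem}\label{lem_super}
A real measure $\sigma$ on $K$ belongs to $\MM$ if and only if $\int f\,d\sigma\ge\EE(f)$ for all $f\in C(K)$. In particular $\MM$ is weakly compact.
\end{lem}

\begin{proof}
By concavity and \eqref{eq_der}, applied to $-f$, the condition is equivalent to
\[
\int f\,d\sigma\le\int\max_{K_y}f\,d\nu(y)\qquad\text{for all }f\in C(K).
\]
We use Strassen's theorem \cite[Theorem 1]{Str}. It concerns a measurable family of uniformly bounded sublinear functionals $p_y$ on a separable Banach space. It states that a linear functional is dominated by $\int p_y\,d\nu$ if and only if it equals $\int\sigma_y\,d\nu$ for a measurable family of linear functionals $\sigma_y\le p_y$. For $p_y(f)=\max_{K_y}f$, such $\sigma_y$ are exactly the probability measures on $K_y$.
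\end{proof}

For a measure $\mu$ on $K$, let $\LL_k[\mu](f)$ be $\kappa!/(2k^{\kappa+1})$ times the logarithm of the ratio of the volumes of the unit balls of $L^2(e^{-2kf}\mu)$ and $L^2(\mu)$ in $W_k$. For an $L^2(\mu)$-orthonormal basis $(s_i)$, expansion of the Gram determinant gives
\[
\LL_k[\mu](f)=-\frac{\kappa!}{2k^{\kappa+1}}\log\Big(\frac1{N_k!}\int_{K^{N_k}}|\det s_i(x_j)|^2e^{-2k\sum f(x_j)}\,d\mu^{\otimes N_k}\Big).
\]
As in \cite{BBWN}, this functional is smooth and concave, and its differential at $f$ is $\beta_k[e^{-2kf}\mu]$.

Call a sequence $(\mu_k)$ of measures on $K$ Bernstein-Markov if its masses are bounded and $\sup_KB_k[\mu_k]\le e^{o(k)}$. The next lemma is the variational argument of \cite{BBWN}. It contains Theorem \ref{thm_cluster}a).

\begin{lem}\label{lem_clust}
For a Bernstein-Markov sequence $(\mu_k)$, every cluster point of $\beta_k[\mu_k]$ lies in $\MM$.
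\end{lem}

\begin{proof}
The norm of $L^2(e^{-2kf}\mu_k)$ is at most $C\|\cdot\|_{K,f}$, and the norm of $L^2(\mu_k)$ is at least $e^{-o(k)}\|\cdot\|_K$. So $\liminf\LL_k[\mu_k](f)\ge\EE(f)$. By concavity, $\int f\,d\beta_k[\mu_k]\ge\LL_k[\mu_k](f)$. Now apply Lemma \ref{lem_super}.
\end{proof}

For $b\ge1$ and $f\in C(K)$, choose a Fekete set $\FF_b(f)\subset K$. This is a set of $N_b$ points maximizing $|\det s_i(x_j)|e^{-b\sum f(x_j)}$, for a basis $(s_i)$ of $W_b$. Lagrange interpolation gives
\begin{equation}\label{eq_fek}
\|s\|_{K,f}\le N_b\max_{\FF_b(f)}|s|e^{-bf},\qquad s\in W_b .
\end{equation}
We write $\FF_b:=\FF_b(0)$. Fix a dense sequence $(\phi_i)$ in $C(K)$ with $\phi_1=0$. Let $\rho_k$ be the uniform probability measure on $\bigcup_{b,i\le k}\FF_b(\phi_i)$. This set has $O(k^{\kappa+2})$ points.

\begin{lem}\label{lem_tilt}
For each $\sigma\in\MM$, there are $f_k\in C(K)$ with $f_k\ge0$, $\|f_k\|\to0$ and $\beta_k[e^{-2kf_k}\rho_k]\to\sigma$ weakly.
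\end{lem}

\begin{proof}
By \eqref{eq_fek} and density, for each $f$ the norm of $L^2(e^{-2kf}\rho_k)$ on $W_k$ agrees with $\|\cdot\|_{K,f}$ up to a factor $e^{o(k)}$. So $\LL_k[\rho_k]\to\EE$ pointwise. These functionals are uniformly Lipschitz.

We approximate $\sigma$ by their differentials, using a standard device of convex analysis. Fix $l$, and put $f_\xi:=\sum_{i\le l}\xi_i\phi_i$. On the unit ball of $\R^l$, the functions
\[
\xi\mapsto\LL_k[\rho_k](f_\xi)-\int f_\xi\,d\sigma-|\xi|^2
\]
vanish at $0$ and converge uniformly. By Lemma \ref{lem_super}, their limit is at most $-|\xi|^2$. So their maximum points $\xi^k$ tend to $0$. For large $k$ these are critical points, which means that
\[
\int\phi_i\,d\beta_k[e^{-2kf_{\xi^k}}\rho_k]-\int\phi_i\,d\sigma=2\xi^k_i,\qquad i\le l .
\]
Letting $l$ grow slowly enough with $k$, we obtain $f_k\to0$ with the required convergence. Adding the constant $\|f_k\|$ makes $f_k$ non-negative and does not change $\beta_k$.
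\end{proof}

\subsection{One measure with all possible limits}\label{sect_univ}

We now merge the measures of Lemma \ref{lem_tilt} into a single one. It is known that Bernstein-Markov measures can be built from Fekete points, see \cite{BLPW}. Here we must keep the Bernstein-Markov inequality in all degrees while prescribing $\beta_k$ in some of them.

Recall that $B_k[\mu](x)=\sup_s|s(x)|^2/\int|s|^2d\mu$. Hence $B_k[\mu]$ decreases when $\mu$ increases, and
\begin{equation}\label{eq_atom}
B_k[\mu](x)\,\mu(\{x\})\le1 .
\end{equation}
For $\zeta\ge0$, we have $\int(B_k[\mu]-B_k[\mu+\zeta])\,d\mu=\int B_k[\mu+\zeta]\,d\zeta$, because $B_k[\mu]\mu$ and $B_k[\mu+\zeta](\mu+\zeta)$ both have mass $N_k$. Therefore
\begin{equation}\label{eq_pert}
\|\beta_k[\mu+\zeta]-\beta_k[\mu]\|\le\frac{2\kappa!}{k^\kappa}\int B_k[\mu+\zeta]\,d\zeta .
\end{equation}

\begin{lem}\label{lem_sparse}
For each $\eps>0$, there are a compact set $\Xi\subset K$ and finite sets $S_b\subset K$, $b\ge1$, such that:

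a) $\sigma(\Xi)\le\eps$ for all $\sigma\in\MM$;

b) $\|s\|_K\le N_be^{\eps b/2}\max_{S_b}|s|$ for $s\in W_b$, and $\#S_b\le C_1b^\kappa$, with $C_1$ independent of $\eps$;

c) $\#\big(\bigcup_{b\le a}S_b\setminus\Xi\big)\le C_2a^\kappa$ for all $a\ge1$, where $C_2$ may depend on $\eps$.
\end{lem}

\begin{proof}
No $\sigma\in\MM$ charges $\{t_0t_1=0\}$, by \eqref{eq_gs} and because $\nu$ vanishes on analytic sets. Put $\Xi_\eta:=K\cap\{\min(|t_0|,|t_1|)\le\eta\}$. The functions $\sigma\mapsto\sigma(\Xi_\eta)$ are upper semicontinuous on the compact set $\MM$ and decrease to $0$ as $\eta\downarrow0$. By Dini's lemma, a) holds for $\Xi:=\Xi_\eta$ with $\eta$ small. There is then $\Delta>0$ such that $\|t^{(r)}\|_K\le e^{\Delta r}|t^{(r)}(x)|$ for all $x\in K\setminus\Xi$ and $r\ge p^2$.

Choose $\vartheta\in\,]1,2[$ with $\Delta(\vartheta-1)<\eps/2$. Let $b'$ be the least number of the form $\lfloor\vartheta^i\rfloor$ which is at least $b+p^2$. Then $b'\le\vartheta(b+p^2)$. So there is $b_0$ such that, for $b\ge b_0$,
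\[
b'\le2b,\qquad N_{b'}e^{\Delta(b'-b)}\le e^{\eps b/2}.
\]
Put $S_b:=\FF_b$ for $b<b_0$, and $S_b:=\FF_{b'}\cup(\FF_b\cap\Xi)$ for $b\ge b_0$. The bound on $\#S_b$ follows from $N_b=O(b^\kappa)$. Since $\kappa\ge1$, c) follows by summing a geometric series.

Let $b\ge b_0$ and $s\in W_b$. By \eqref{eq_fek}, $\|s\|_K\le N_b|s(x)|$ for some $x\in\FF_b$. If $x\in\Xi$, then $x\in S_b$. Otherwise \eqref{eq_fek}, applied to $st^{(b'-b)}$, gives $|s(x)|\le N_{b'}e^{\Delta(b'-b)}\max_{\FF_{b'}}|s|$. This proves b).
\end{proof}

Put $\dist(\sigma,\sigma'):=\sum_i2^{-i}(1+\|\phi_i\|)^{-1}|\int\phi_i\,d(\sigma-\sigma')|$. This distance is at most $\|\sigma-\sigma'\|$, and it induces the weak topology on bounded sets of measures.

\begin{lem}\label{lem_step}
There is a constant $C_0$ with the following property. Let $\sigma\in\MM$, let $\eps,c\in\,]0,1]$, and let $\alpha\geq0$ be a finitely supported measure on $K$. For all large $k$, there is a finitely supported measure $\gamma\geq0$ on $K$, of mass at most $c$, such that:

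a) $\sup_KB_b[\gamma]\le C_0c^{-1}b^{3\kappa+2}e^{\eps b}$ for $1\le b\le k$;

b) $\dist(\beta_k[\alpha+\gamma+\tau],\sigma)\le5\eps$ for every measure $\tau\ge0$ on $K$ of mass at most $4e^{-\eps k}$.
\end{lem}

\begin{proof}
Take $f_k$ from Lemma \ref{lem_tilt} and $\Xi$, $S_b$ from Lemma \ref{lem_sparse}. Choose $\delta\in\,]0,1[$ with $\kappa!\,C_2\delta^\kappa\le\eps$. Define
\[
\rho_k':=e^{-2kf_k}\rho_k,\qquad\lambda_k:=\frac1{2C_1}\sum_{b\le\delta k}b^{-\kappa-2}\sum_{x\in S_b}\delta_x,\qquad\gamma:=\frac c2(\rho_k'+\lambda_k).
\]
Both $\rho'_k$ and $\lambda_k$ have mass at most $1$. For $b\le\delta k$, part a) follows from Lemma \ref{lem_sparse}b). For $\delta k<b\le k$, the measure $\rho_k'$ gives mass at least $e^{-o(k)}$ to each point of $\FF_b$, uniformly in $b$. So \eqref{eq_fek} gives $\sup_KB_b[\gamma]\le c^{-1}e^{\eps\delta k}\le c^{-1}e^{\eps b}$ for large $k$.

For b), take any sequence $\tau_k$ as in the statement, and put $\mu_k:=\alpha+\gamma+\tau_k$. As $\mu_k\ge\frac c2\rho_k'$, this sequence is Bernstein-Markov. By Lemmas \ref{lem_clust} and \ref{lem_sparse}a), $\limsup\beta_k[\mu_k](\Xi)\le\eps$.

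Write $\mu_k=\frac c2\rho_k'+\zeta_k$, with $\zeta_k=\alpha+\frac c2\lambda_k+\tau_k$. We apply \eqref{eq_atom} to the atoms of $\alpha$, and to those of $\lambda_k$ outside $\Xi$. This yields
\[
\frac{\kappa!}{k^\kappa}\int B_k[\mu_k]\,d\zeta_k\le\frac{\kappa!\,\#\operatorname{supp}\alpha}{k^\kappa}+\kappa!\,C_2\delta^\kappa+\beta_k[\mu_k](\Xi)+e^{o(k)-\eps k}\le2\eps+o(1).
\]
By \eqref{eq_pert}, $\|\beta_k[\mu_k]-\beta_k[\rho_k']\|\le4\eps+o(1)$. Since $\beta_k[\rho_k']\to\sigma$ and the sequence $\tau_k$ was arbitrary, b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cluster}]
Only b) remains. Choose a sequence $\sigma_j\in\MM$ having every element of $\MM$ as a cluster point, and a dense sequence $x_j\in K$. Put $\eps_j:=2^{-j}$ and $c_1:=1$. At step $j$, apply Lemma \ref{lem_step} to $\sigma_j$, $\eps_j$, $c_j$ and
\[
\alpha_j:=\sum_{i<j}\gamma_i+\sum_{i\le j}c_i\delta_{x_i}.
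\]
We obtain a measure $\gamma_j$ and a degree $k_j>k_{j-1}$, which we take so large that $c_{j+1}:=e^{-\eps_jk_j}\le c_j/2$.

The measure $\mu:=\sum_j(\gamma_j+c_j\delta_{x_j})$ is finite and has support $K$. The mass of $\mu-\alpha_j-\gamma_j$ is at most $4c_{j+1}$, so $\dist(\beta_{k_j}[\mu],\sigma_j)\le5\eps_j$. For $k_{j-1}<b\le k_j$, we have $c_j^{-1}\le e^{\eps_{j-1}b}$, and hence
\[
\sup_KB_b[\mu]\le\sup_KB_b[\gamma_j]\le C_0b^{3\kappa+2}e^{(\eps_{j-1}+\eps_j)b}.
\]
Thus $\mu$ is Bernstein-Markov.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_conv}]
By Theorem \ref{thm_cluster}, a) holds exactly when $\MM$ is a single point. By Lemma \ref{lem_super}, $\MM$ is the superdifferential at $0$ of the continuous concave function $\EE$. So a) is equivalent to b).

By \eqref{eq_der}, the left and right derivatives of $\EE$ at $0$ in the direction $f$ differ by
\[
\int\big(\max_{K_y}f-\min_{K_y}f\big)\,d\nu(y).
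\]
So c) implies b). Conversely, if $f_1,\dots,f_l$ separate points, differentiability in these $l$ directions already implies c). Such functions exist, since $K$ embeds in a Euclidean space.

The functional attached to $he^{-2f}$ is $\EE(f+\cdot)-\EE(f)$. The concave function $\xi\mapsto\EE(\sum\xi_if_i)$ is differentiable almost everywhere, which proves the last assertion. Applied with an arbitrary initial metric, this also shows that the good functions $f$ are dense. They form the zero set of the non-negative upper semicontinuous function
\[
f\mapsto\sum_{i=1}^l\inf_{\eps>0}\frac{2\EE(f)-\EE(f+\eps f_i)-\EE(f-\eps f_i)}{\eps},
\]
and this set is a $G_\delta$.
\end{proof}

\subsection{Real-analytic metrics}\label{sect_an}

To prove Theorem \ref{thm_an}, we combine Theorem \ref{thm_cluster}a) with Laplace's method along the fibers. We use the following consequence of resolution of singularities, see \cite[Chapter 7]{AGV}. Let $\Phi\ge0$ be real-analytic on a real-analytic manifold, and let $\eta$ be a smooth compactly supported density. Then $\int e^{-k\Phi}\eta$ has an asymptotic expansion in the functions $k^{-a}(\log k)^j$. Here $a\ge0$ runs over finitely many increasing arithmetic progressions, and $j\in\N$ is bounded.

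\begin{proof}[Proof of Theorem \ref{thm_an}]
The measure $\mu$ is Bernstein-Markov by the mean value inequality. So the cluster points of $\beta_k:=\beta_k[\mu]$ lie in $\MM$. They are carried by $\pi^{-1}(\Omega')$, with $\Omega'$ from Lemma \ref{lem_compact}. Fix $\chi_0\in C_c(\Omega')$ and $f\in C^\infty(X)$. It suffices to show that $\int f\,(\chi_0\circ\pi)\,d\sigma$ is the same for all cluster points $\sigma$.

The function $y\mapsto\sup_{X_y}|s_0|$ is positive and lower semicontinuous on $\Omega$, and $|s_0|$ takes this value on $K_y$. Hence the sets $K_y$, for $y\in\operatorname{supp}\chi_0$, lie in one compact subset of $X^\circ$. Choose $\chi_1\in C_c^\infty(X^\circ)$, $\chi_1\geq0$, equal to $1$ near this subset. It is enough to prove that $\int f\chi_1(\chi_0\circ\pi)\,d\beta_k$ converges.

Write $\mu=\int\mu_y\,dy$ on $X^\circ$, with smooth positive volume forms $dy$ on $Y$ and $\mu_y$ on $X_y$. By \eqref{eq_gs}, $B_k[\mu]$ is proportional to $|t|^{2k}$ on each fiber. Therefore
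\begin{equation}\label{eq_split}
\int f\chi_1(\chi_0\circ\pi)\,d\beta_k=\int\chi_0\,I_k\,J_k\,dy,
\end{equation}
where
\[
I_k(y):=\frac{\int f\chi_1|t|^{2k}d\mu_y}{\int\chi_1|t|^{2k}d\mu_y},\qquad J_k(y):=\frac{\kappa!}{k^\kappa}\int\chi_1B_k[\mu]\,d\mu_y .
\]

We first show that $I_k(y)$ converges for each $y\in\operatorname{supp}\chi_0$. In $I_k$, we may replace $|t|^{2k}$ by $e^{-k\Phi}$, where $\Phi:=\log(\max_{X_y}|t|^2/|t|^2)$ is real-analytic on $X_y$. The denominator is then at least $ck^{-(n-\kappa)}$, because $\Phi\geq0$ vanishes on $K_y$. So its expansion has a non-zero leading term. Since $|I_k|\le\|f\|$, the expansion of the numerator has no larger term. Hence $I_k(y)$ converges. By dominated convergence, $I_k$ converges in $L^1(\operatorname{supp}\chi_0)$.

Next we show that $J_k$ is uniformly bounded, by a transverse version of the local estimate used in \cite{Ber}. Given $y$, choose $s\in W_k$ of unit $L^2(\mu)$-norm maximizing $|g_s(y)|$. Then $B_k[\mu]=|s|^2$ on the whole of $X_y$. Cover $\operatorname{supp}\chi_1$ by finitely many product charts with coordinates $(y,z)$. For fixed $z$, the potential of $h$ at $(y',z)$ is the real part of a complex affine function of $y'$, up to a uniform $O(|y'-y|^2)$. The mean value inequality in $y'$ gives, for a small fixed $r>0$,
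\[
|s(y,z)|^2\le Ck^\kappa\int_{|y'-y|<r/\sqrt k}|s(y',z)|^2\,dy' .
\]
Integrating in $z$ and summing over the charts, we get $J_k(y)\le C'$.

By Theorem \ref{thm_cluster}a), $\chi_0J_k\,dy\to\chi_0\nu$ weakly. As $J_k$ is uniformly bounded, $\chi_0J_k$ converges in the weak-$*$ topology of $L^\infty$. Together with the $L^1$-convergence of $I_k$, this shows that \eqref{eq_split} converges.
\end{proof}

\end{document}
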